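\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cp}{\ensuremath{\mathcal{CP}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\chel}{c_{\rm hel}}
\newcommand{\lum}{\mathcal{L}}

\title{Sum rules linking di-top and four-top searches\\ for top-philic scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heavy scalars that couple to top quarks produce a peak in four-top production and an interference pattern in di-top production. A recent numerical study of two mixing scalars found that a fit to this pattern can miss the masses by up to $300\gev$. We solve the leading-order problem analytically for any number of scalars with arbitrary \cp-violating top-Yukawa couplings, resumming their loop-level mixing. Both spectra are linear in the same two positive spectral functions. We show that the di-top spectrum determines these functions uniquely, and with them the complex poles and the resonant four-top spectrum. We construct a ratio of two di-top moments that is exactly a positively weighted mean of the squared mass over the spectral functions. For the couplings of the published benchmark and masses between $570$ and $600\gev$, the resulting parton-level mass lies between $555$ and $618\gev$, whereas the fit falls about $100\gev$ short. We also show that interference can never cancel the inclusive di-top excess, provided the gluon luminosity satisfies a convexity condition. The excess is bounded from below by a universal multiple of the resonant four-top rate.
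\end{abstract}

\tableofcontents

\section{Introduction}

In many extensions of the Standard Model (SM), additional neutral scalars couple most strongly to the top quark. ATLAS and CMS search for them in the di-top final state~\cite{CMStt,ATLAStt}. Since the observation of four-top production~\cite{ATLAS4t,CMS4t}, resonance searches with four top quarks have also gained importance~\cite{CMSres}.

The di-top channel has the larger rate, but its signal interferes with the QCD continuum. The result is a peak--dip structure~\cite{Gaemers,Dicus}, which can be understood as a final-state interaction of the top quarks~\cite{Basdevant,Dicus}. Depending on the phase of the production amplitude, a scalar can also appear as a pure dip or leave almost no trace in a window around its mass~\cite{Jung,Carena,Batell}. If several scalars are close in mass, their loop-level mixing has to be resummed~\cite{Cacciapaglia,Fuchs}, which changes the lineshape further~\cite{BKW}.

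Bahl, Gadow, Kumar, Peters, Stylianou and Weiglein~\cite{Source} recently compared the two channels for two \cp-mixed scalars. Their simulations led to three observations. First, both rates vary smoothly through a mass degeneracy once the mixing is included. Second, no scanned point had a large four-top significance together with a small di-top one. Third, the four-top peak follows the physical masses, while a peak--dip fit to the di-top spectrum does not. The fitted mass was about $100\gev$ too low for their benchmark, and off by up to $300\gev$ in their scan. They concluded that a di-top excess alone would be hard to assign to a model, while noting that a more refined fit might do better.

Other approaches to this inverse problem exist. Ref.~\cite{Frixione} gives a general parametrisation of an interfering resonance. Ref.~\cite{Dipper} trains neural networks on simulations of a single \cp-even scalar and recovers its mass to about $0.2\%$. Ref.~\cite{Batell} studies the spin observables of a single \cp-mixed scalar. To our knowledge, it has not been established whether the di-top spectrum identifies a general system of mixing scalars, or whether their masses can be located without first specifying the system.

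In this paper we answer both questions for the simplified model of Ref.~\cite{Source}, extended to any number of scalars. We also derive general statements behind the first two observations above, at the level of cross sections. All results are analytic. The tools are unitarity and dispersion relations, used much as in the light-by-light sum rules of Refs.~\cite{Gerasimov,PV,Pauk}. A spectral representation of the Higgs propagator was previously applied to four-top production in Ref.~\cite{Oblique}.

The paper is organised as follows. Section~\ref{sec:mixing} reduces the scalar sector to a $2\times2$ matrix of spectral functions, and Section~\ref{sec:xs} expresses both cross sections through it. Section~\ref{sec:patterns} contains the sum rules and the lower bound on the di-top excess. In Section~\ref{sec:interplay} we prove uniqueness and construct the mass estimator. We conclude in Section~\ref{sec:concl}. Two technical steps are given in the appendices.

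\section{Loop-level mixing and spectral functions}
\label{sec:mixing}

We consider $N$ real scalars with masses $m_j$ and the interaction
\begin{equation}
 \mathcal{L}_{\rm yuk}=-\frac{y_t^{\rm SM}}{\sqrt2}\sum_{j=1}^N \bar t\,(c_j+i\gamma_5\tilde c_j)\,t\,h_j\,.
\end{equation}
The couplings form a real $N\times2$ matrix $C$ with $C_{jS}=c_j$ and $C_{jP}=\tilde c_j$. The indices $a,b\in\{S,P\}$ label the scalar and pseudoscalar top-quark currents. The scalars couple to gluons only through the top loop and decay only to top quarks.

Squared masses are measured in units of $4m_t^2$. For a scalar line of virtuality $\hat s$ we write
\begin{equation}
 \tau=\frac{\hat s}{4m_t^2}\,,\quad x=\frac1\tau\,,\quad \beta=\sqrt{1-x}\,,\quad
 L=\ln\frac{1+\beta}{1-\beta}\,,\quad \ell=L-i\pi\,,
\end{equation}
and we set $\tau_j=1/x_j=m_j^2/(4m_t^2)$.

\subsection{Propagator between top-quark currents}

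The top loop does not mix the two currents, so the self-energy matrix is $C\Pi C^T$ with $\Pi=\mathrm{diag}(\Pi_S,\Pi_P)$. Above threshold,
\begin{equation}
 \im\Pi_a=\gamma\,\tau\beta^{p_a}\,,\qquad p_S=3\,,\quad p_P=1\,,\qquad \gamma=\frac{3G_Fm_t^2}{4\sqrt2\,\pi}\,.
 \label{eq:impi}
\end{equation}
We define the masses and couplings by two subtractions at $\tau=0$, which gives
\begin{equation}
 \Pi_P=\frac\gamma\pi\,\tau\,(2-\beta\ell)\,,\qquad
 \Pi_S=\frac\gamma\pi\Big[(\tau-1)(2-\beta\ell)+\frac23\tau\Big]\,.
 \label{eq:pi}
\end{equation}
At small $\tau$, $\Pi=\tau^2\Pi_2+O(\tau^3)$ with $\Pi_2=(\gamma/\pi)\,\mathrm{diag}(2/5,\,2/3)$. The $m_j$ differ from the pole masses by relative terms of order $\gamma C^2$.

The scalars enter the amplitudes only through the symmetric $2\times2$ matrix
\begin{equation}
 G=C^T\mathcal P^{-1}C=(1-K\Pi)^{-1}K\,,\qquad K_{ab}=\sum_j\frac{C_{ja}C_{jb}}{\tau_j-\tau}\,,
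 \label{eq:G}
\end{equation}
where $\mathcal P=\mathrm{diag}(\tau_j)-\tau-C\Pi C^T$ is the inverse propagator. The $Z$-factor formalism~\cite{Fuchs,BKW,Source} approximates $G$ by its complex poles and their residues. We keep the full function. We assume that no state lies at or below threshold, i.e.\ that $\mathcal P(1)$ is positive definite.

For real $\tau>1$, the identity $\mathcal P^\dagger-\mathcal P=2iC\,\im\Pi\,C^T$ gives the unitarity relation
\begin{equation}
 \im G=G^\dagger\,\im\Pi\,G\,,\qquad\text{in particular}\qquad \im G_{aa}=\sum_b\im\Pi_b\,|G_{ab}|^2\,.
 \label{eq:unitarity}
\end{equation}
It implies $\|G\|\le1/\im\Pi_S$. Thus $G$ stays bounded even when one of the widths tends to zero near a degeneracy~\cite{Sakurai,LoChiatto}. This extends the cancellation found for a toy model in Ref.~\cite{Source} to arbitrary $N$ and $C$.

\subsection{Spectral representation}

The resummed propagator has a Landau pole at exponentially large $|\tau|$. For the dispersion relations we remove it by replacing the factor $\tau$ in Eq.~\eqref{eq:impi} with $\min(\tau,\Lambda)$. The cutoff $\Lambda$ lies above the collider energy and satisfies
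\begin{equation}
 \frac\gamma\pi\,(1+\ln\Lambda)\,\|C\|^2<1\,.
 \label{eq:cutoff}
\end{equation}
For the benchmark of Section~\ref{sec:bench}, a cutoff at $100\,\mathrm{TeV}$ gives about $0.5$ on the left-hand side. The regulator changes $\Pi$ by $O(\gamma\tau^2/\Lambda)$, and it can only decrease $\Pi_2$. As shown in Appendix~\ref{app:spectral}, we then have
\begin{equation}
 G_{aa}(\tau)=\int_1^\infty du\,\frac{\rho_a(u)}{u-\tau}\,,\qquad \rho_a=\frac1\pi\im G_{aa}\ge0\,,
 \label{eq:KL}
\end{equation}
with $\rho_a$ bounded and integrable. For weak coupling, $\rho_a$ approaches $\sum_jC_{ja}^2\,\delta(\tau-\tau_j)$.

Expanding Eqs.~\eqref{eq:G} and~\eqref{eq:KL} around $\tau=0$, with $K_0=K(0)$, gives three moments that are exact for any width:
\begin{align}
 \int d\tau\,x\,\rho_a&=\sum_jC_{ja}^2\,x_j\,,\qquad
 \int d\tau\,x^2\rho_a=\sum_jC_{ja}^2\,x_j^2\,,\nonumber\\
 \int d\tau\,x^3\rho_a&=\sum_jC_{ja}^2\,x_j^3+(K_0\Pi_2K_0)_{aa}\,.
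 \label{eq:moments}
\end{align}
Here and below, integrals over $\tau$ or $u$ run from $1$ to $\infty$.

\section{Cross sections of the di-top and four-top final states}
\label{sec:xs}

We work at leading order in QCD with on-shell top quarks. For di-top production we keep, as in Refs.~\cite{BKW,Source}, the $s$-channel signal and its interference with the QCD amplitude. For four-top production we keep the resonant contribution. ``Exact'' will always mean exact within this framework.

\subsection{Di-top final state}

The top-loop form factors of the gluon-fusion vertex are
\begin{equation}
 A_S=\frac{4-\beta^2\ell^2}{2\tau}\,,\qquad A_P=-\frac{\ell^2}{2\tau}\,.
 \label{eq:A}
\end{equation}
They are analytic in the plane cut along $\tau\ge1$, real below threshold, and fall as $\ln^2\tau/\tau$. We will need
\begin{equation}
 \im A_a=\frac{\pi L}{\tau}\,\beta^{p_a-1}\,,\qquad
 A_a^2=A_a^2(0)\,\big[1+r_a\tau+O(\tau^2)\big]\,,
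 \label{eq:Aexp}
\end{equation}
where $A_S^2(0)=16/9$, $A_P^2(0)=4$, $r_S=7/15$ and $r_P=2/3$.

The pseudoscalar current creates the top-quark pair in the spin singlet, and the scalar current creates it in a triplet state. The signal amplitude from the gluon state $a$ to the pair state $b$ is proportional to $A_aG_{ab}$. The colour-singlet QCD amplitude between these states is diagonal in $(a,b)$, see Table~I of Ref.~\cite{Batell}. The known cross sections (Eqs.~(1) and~(7) of Ref.~\cite{Dicus}, Eq.~(2.11) of Ref.~\cite{BKW}) therefore give the following change of the partonic rate, for the triplet ($b=S$) and the singlet ($b=P$):
\begin{equation}
 \frac{d\Delta\hat\sigma_b}{dz}=\frac{3\alpha_s^2G_F^2m_t^2}{8192\pi^3}\,\tau^2\beta^{p_b}\sum_a|A_aG_{ab}|^2
 +\frac{\alpha_s^2G_F}{256\sqrt2\,\pi}\,\frac{\beta^{p_b}\,\re(A_bG_{bb})}{1-\beta^2z^2}\,.
\end{equation}
Here $z$ is the cosine of the scattering angle. Using $\int_{-1}^1dz/(1-\beta^2z^2)=L/\beta$ and Eqs.~\eqref{eq:impi} and~\eqref{eq:Aexp}, we obtain
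\begin{equation}
 \Delta\hat\sigma_b=\sigma_0\,\tau\,d_b\,,\qquad \sigma_0=\frac{\alpha_s^2G_F}{512\sqrt2\,\pi^2}\,,
\end{equation}
with
\begin{equation}
 d_b=\im\Pi_b\sum_a|A_a|^2|G_{ab}|^2+2\,\im A_b\,\re(A_bG_{bb})\,.
 \label{eq:db}
\end{equation}
Above the cutoff, Eq.~\eqref{eq:db} serves as the definition of $d_b$.

We now eliminate $\im\Pi_b|G_{bb}|^2$ with Eq.~\eqref{eq:unitarity}. For any complex numbers $A$ and $G$ one has $|A|^2\im G+2\im A\,\re(AG)=\im(A^2G)$. Hence
\begin{equation}
 d_S=\im(A_S^2G_{SS})-E\,,\qquad d_P=\im(A_P^2G_{PP})+E\,,
 \label{eq:dSP}
\end{equation}
where
\begin{equation}
 E=\im\Pi_P\,|G_{SP}|^2\,\big(|A_S|^2-\beta^2|A_P|^2\big)
 \label{eq:E}
\end{equation}
vanishes if \cp\ is conserved. This term cancels in the sum over spins:
\begin{equation}
 d\equiv d_S+d_P=\im F\,,\qquad F=A_S^2\,G_{SS}+A_P^2\,G_{PP}\,.
 \label{eq:master}
\end{equation}
Equation~\eqref{eq:master} is the optical theorem for $gg\to gg$ with a single resummed scalar line. It generalises the one-channel argument of Ref.~\cite{Dicus}. The resonant terms, the signal--signal interference and the signal--background interference combine into an expression that is \emph{linear} in $\rho_S$ and $\rho_P$.

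The two spin states can be separated in the dilepton channel with $\chel$. This is the cosine of the angle between the lepton directions, each taken in the rest frame of its parent. Its mean is $1/3$ for the singlet and $-1/9$ for any triplet state. The event weights
\begin{equation}
 \pi_S=\tfrac14(3-9\chel)\,,\qquad \pi_P=\tfrac14(1+9\chel)
 \label{eq:proj}
\end{equation}
therefore project onto $d_S$ and $d_P$.

\subsection{Four-top final state}

Let $\sigma_a(\tau)$ be the hadronic cross section for producing $t\bar t$ together with a stable scalar of squared mass $4m_t^2\tau$ and unit coupling of type $a$. For an off-shell scalar line, the integral over the decay phase space gives the matrix $G^\dagger\im\Pi\,G/\pi=\im G/\pi$. The cross term between scalar and pseudoscalar emission is odd under parity. It vanishes after the sum over spins and the phase-space integration. The mass spectrum of the pair from the scalar line is thus
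\begin{equation}
 \frac{d\sigma_{4t}}{d\tau}=\sigma_S\,\rho_S+\sigma_P\,\rho_P\,.
 \label{eq:4t}
\end{equation}
We have omitted non-resonant diagrams, the interference between different pairings of identical top quarks, and the interference with the SM. The last of these was found to be very small in Ref.~\cite{Source}.

\section{Interference patterns in di-top and four-top production}
\label{sec:patterns}

\subsection{Sum rules}

Since $A_a^2$ falls faster than $1/\tau$, Cauchy's theorem gives
\begin{equation}
 A_a^2(u)=\frac1\pi\int d\tau\,\frac{\im A_a^2(\tau)}{\tau-u}\,,\qquad \int d\tau\,\im A_a^2=0\,.
 \label{eq:Adisp}
\end{equation}
Let $w(\tau)$ be any weight function with bounded slope. We write $\im(A_a^2G_{aa})=\im A_a^2\,\re G_{aa}+\pi\rho_a\,\re A_a^2$ and insert the principal-value integrals from Eqs.~\eqref{eq:KL} and~\eqref{eq:Adisp}. Both $w\im A_a^2$ and $\rho_a$ are square integrable, so the order of integration in the first term may be exchanged. The singular parts of the two terms then cancel, leaving
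\begin{equation}
 \int d\tau\,w\,\im(A_a^2G_{aa})=\int du\,k_a[w](u)\,\rho_a(u)\,,
 \label{eq:transfer}
\end{equation}
with the kernel
\begin{equation}
 k_a[w](u)=-\int d\tau\,\frac{w(\tau)-w(u)}{\tau-u}\,\im A_a^2(\tau)\,.
 \label{eq:kernel}
\end{equation}
The kernel does not depend on the scalar sector. From Eqs.~\eqref{eq:Aexp} and~\eqref{eq:Adisp} we find
\begin{equation}
 k_a[1]=k_a[\tau]=0\,,\qquad k_a[x]=\frac{\pi A_a^2(0)}{u}\,,\qquad
 k_a[x^2]=\pi A_a^2(0)\Big(\frac{r_a}{u}+\frac1{u^2}\Big)\,.
 \label{eq:kexamples}
\end{equation}
Together with Eq.~\eqref{eq:moments}, this yields three sum rules for $\Delta\hat\sigma=\Delta\hat\sigma_S+\Delta\hat\sigma_P$:
\begin{equation}
 \int d\hat s\,\Delta\hat\sigma=0\,,\qquad \int\frac{d\hat s}{\hat s}\,\Delta\hat\sigma=0\,,\qquad
 \int\frac{d\hat s}{\hat s^2}\,\Delta\hat\sigma=\pi\sigma_0\sum_j\frac{\omega_j}{m_j^2}\,,
 \label{eq:sumrules}
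\end{equation}
where
\begin{equation}
 \omega_j=\tfrac{16}{9}\,c_j^2+4\,\tilde c_j^2\,.
\end{equation}
The second relation is the analogue of the helicity sum rule for photon fusion~\cite{Gerasimov,PV}, which was verified for a resummed bubble chain in Ref.~\cite{Pauk}. The third is a sum of positive terms, one for each scalar, however strongly the scalars mix.

\subsection{Lower bound on the di-top excess}

The imaginary part of $A_a$ is positive above threshold. The real parts are
\begin{equation}
 \re A_P=\frac{\pi^2-L^2}{2\tau}\,,\qquad \re A_S=\frac{4-\beta^2(L^2-\pi^2)}{2\tau}\,.
\end{equation}
The function $\beta^2(L^2-\pi^2)$ is negative for $L<\pi$ and increases without bound for $L>\pi$. Each $\im A_a^2$ therefore changes sign exactly once, from positive to negative, at a point $\tau_a^*$.

Denote the difference quotient in Eq.~\eqref{eq:kernel} by $w[u,\tau]$. By the second relation in Eq.~\eqref{eq:Adisp}, we may subtract its value at $\tau_a^*$:
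\begin{equation}
 k_a[w](u)=\int d\tau\,\big(w[u,\tau_a^*]-w[u,\tau]\big)\,\im A_a^2(\tau)\,.
 \label{eq:convex}
\end{equation}
If $w$ is convex, $w[u,\tau]$ is non-decreasing in $\tau$, and the two factors have the same sign everywhere. This is a sign-change argument of the type used in Ref.~\cite{Karlin}. It follows that $k_a[w](u)>0$ for every $u\ge1$, unless $w$ is linear.

The inclusive hadronic excess is $\Delta\sigma_{t\bar t}=\sigma_0\int d\tau\,\tau\lum\,d$, where $\lum(\tau)$ is the gluon luminosity per unit $\tau$. We assume that $\tau\lum$ is convex with bounded slope. This holds, for instance, for $\lum\propto\tau^{-p}(1-\tau/\tau_{\max})_+^{q}$ with $p,q\ge1$. Since $\lum$ vanishes above the collider energy, $\tau\lum$ is not linear. Equations~\eqref{eq:4t} and~\eqref{eq:transfer} then give
\begin{equation}
 \Delta\sigma_{t\bar t}\ \ge\ \kappa\,\sigma_{4t}\,,\qquad
 \kappa=\sigma_0\,\inf_{a,\,u}\frac{k_a[\tau\lum](u)}{\sigma_a(u)}>0\,.
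 \label{eq:noblind}
\end{equation}
The infimum runs over the kinematically allowed masses. It is positive because $k_a$ is continuous and positive on this compact range, while $\sigma_a$ is bounded. The constant $\kappa$ is the same for all $N$, masses and couplings. It cannot be improved, because a single narrow scalar comes arbitrarily close to it.

Thus no top-philic scalar sector gives a resonant four-top signal without an inclusive di-top excess. The bound also survives a rescaling of the signal and the interference by constant factors $K_{\rm sig}\ge K_{\rm int}>0$, with $\kappa\to K_{\rm int}\kappa$, because the pure signal term is positive. It does not guarantee that the excess is large enough to be seen.

A mass window is not a convex weight, so the local deficits discussed in Refs.~\cite{Jung,Batell} are consistent with Eq.~\eqref{eq:noblind}. The small decrease of the rate mentioned for heavy scalars in Ref.~\cite{Dicus} can likewise hold only in a restricted range of $m_{t\bar t}$.

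\subsection{Nearly degenerate scalars}

Let $g_a(x)=\sigma_a(1/x)/x$, and suppose that $|g_a''|\le B_a$ on $[0,1]$. By Eq.~\eqref{eq:moments}, the measures $x\rho_a\,d\tau$ and $\sum_jC_{ja}^2x_j\,\delta(x-x_j)\,dx$ have the same total weight and the same mean of $x$. We expand $g_a$ to first order around any point $\bar x\in[0,1]$ and bound the two remainders. This gives
\begin{equation}
 \Big|\sigma_{4t}-\sum_{j,a}C_{ja}^2\,\sigma_a(\tau_j)\Big|\le\sum_aB_a\Big[\sum_jC_{ja}^2\,x_j(x_j-\bar x)^2+\frac12(K_0\Pi_2K_0)_{aa}\Big]\,.
 \label{eq:smooth}
\end{equation}
The same inequality holds for a weighted di-top rate, with $\sigma_a$ replaced by $\sigma_0k_a[w]$.

At a degeneracy, the fully mixed rate therefore equals the incoherent sum of zero-width rates with the Lagrangian couplings, up to relative terms of order $\gamma C^2$. This accounts for the smooth curves found in Ref.~\cite{Source} once loop-level mixing is included.

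\section{Di-top and four-top interplay}
\label{sec:interplay}

\subsection{The di-top spectrum determines the four-top spectrum}
\label{sec:unique}

If \cp\ is conserved and the spin states are separated, Eq.~\eqref{eq:dSP} can be inverted directly:
\begin{equation}
 G_{aa}(\tau)=\frac{1}{\pi A_a^2(\tau)}\int du\,\frac{d_a(u)}{u-\tau}\,.
\end{equation}
The spin-summed spectrum is a single function, and one might expect it to leave the two functions $\rho_S$ and $\rho_P$ ambiguous. For finitely many scalars it does not. We show the following, using the unregulated self-energies of Eq.~\eqref{eq:pi}.

\begin{quote}
\emph{Two scalar sectors, with arbitrary finite numbers of fields and arbitrary \cp-violating couplings, that give the same $\Delta\hat\sigma$ on some interval above threshold have the same $G_{SS}$ and $G_{PP}$.}
\end{quote}

They then share the complex poles of these functions, the residues, and the four-top spectrum of Eq.~\eqref{eq:4t}.

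We mark the second sector by a prime. Equation~\eqref{eq:G} gives $G_{aa}=N_a/D$ with
\begin{align}
 N_S&=K_{SS}-\Pi_P\det K\,,\qquad N_P=K_{PP}-\Pi_S\det K\,,\nonumber\\
 D&=1-K_{SS}\Pi_S-K_{PP}\Pi_P+\Pi_S\Pi_P\det K\,.
\end{align}
Since $\tau=1/(1-\beta^2)$, these are polynomials in $\ell$ whose coefficients are real rational functions of $\beta$. The degree of $N_a$ is at most one, and that of $D$ is at most two. Hence $\Phi=F-F'$ is a real rational function of $\beta$ and $\ell$.

We first show that $\Phi$ does not depend on $\ell$. By Eq.~\eqref{eq:master}, equality of the two spectra means
\begin{equation}
 \Phi(\beta,L-i\pi)=\Phi(\beta,L+i\pi)
\end{equation}
on an interval. The logarithm $L(\beta)$ is not an algebraic function of $\beta$, so this relation must hold with $L$ as an independent variable. A periodic rational function is constant, and therefore $\Phi=\varphi(\beta)$.

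Next we show that $\varphi=0$. We may evaluate $\Phi$ at the convenient value $\ell=2/\beta$. There $A_S=0$, $A_P=-2/(\tau-1)$, $\Pi_P=0$ and $\Pi_S=2\gamma\tau/(3\pi)$. With $c$ and $\tilde c$ the columns of $C$,
\begin{equation}
 \varphi=\frac{4}{(\tau-1)^2}\,\big[R(\tau)-R'(\tau)\big]\,,\qquad
 R=\tilde c^{\,T}\Big[\mathrm{diag}(\tau_j)-\tau\Big(1+\frac{2\gamma}{3\pi}\,cc^T\Big)\Big]^{-1}\tilde c\,.
\end{equation}
The two matrices inside the square bracket are positive definite. So $\varphi$ is a rational function of $\tau$ that vanishes at infinity and can have poles only on the positive real axis.

By analytic continuation, $\varphi$ equals the physical function $F-F'$ on that whole axis. The physical $F$ and $F'$ are locally bounded there. For $\tau>1$ this follows from Eq.~\eqref{eq:unitarity}. For $0\le\tau\le1$ it follows from $\mathcal P(\tau)\ge\mathcal P(1)>0$, with continuity at $\tau=1$. Thus $\varphi$ has no poles and must vanish.

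Finally, we insert Eq.~\eqref{eq:A} into $\Phi=0$ and clear the denominators:
\begin{equation}
 (4-\beta^2\ell^2)^2\,(N_SD'-N_S'D)+\ell^4\,(N_PD'-N_P'D)=0\,.
\end{equation}
The polynomials $\ell$ and $4-\beta^2\ell^2$ have no common factor, so $\ell^4$ divides $N_SD'-N_S'D$. That polynomial has degree at most three and is therefore zero. The second bracket then vanishes as well. Hence $G_{aa}=G'_{aa}$ for both $a$, as claimed.

This shows that the ambiguity described in Ref.~\cite{Source} is a matter of precision. There is no exact degeneracy of the lineshape. The argument does not control how errors propagate, and we now turn to a quantity that needs only two integrals of the spectrum.

\subsection{Mass determination from two moments}
\label{sec:mass}

The difference quotient satisfies $(\tau w)[u,\tau]=u\,w[u,\tau]+w(\tau)$. If both $w$ and $\tau w$ have bounded slope, Eq.~\eqref{eq:kernel} gives
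\begin{equation}
 k_a[\tau w](u)=u\,k_a[w](u)-\int d\tau\,w\,\im A_a^2\,.
\end{equation}
We choose one weight for each spin state such that
\begin{equation}
 \int d\tau\,w_b\,\im A_b^2=0\,.
 \label{eq:ortho}
\end{equation}
These weights are blind to the lineshape of a very heavy scalar, which is proportional to $\im A_b^2$. That lineshape is the origin of the broad peak above threshold. Equations~\eqref{eq:dSP} and~\eqref{eq:transfer} now imply
\begin{equation}
 \frac{\hat M^2}{4m_t^2}\equiv\frac{\sum_b\int d\tau\,\tau\,w_b\,d_b}{\sum_b\int d\tau\,w_b\,d_b}
 =\frac{\int d\tau\,\tau\,W}{\int d\tau\,W}\,,
 \label{eq:general}
\end{equation}
where
\begin{equation}
 W=\sum_ak_a[w_a]\,\rho_a+(w_P-w_S)\,E\,.
 \label{eq:W}
\end{equation}

By Eqs.~\eqref{eq:Aexp} and~\eqref{eq:Adisp}, a solution of Eq.~\eqref{eq:ortho} is $w_b=x(x-r_b)$. With the projectors of Eq.~\eqref{eq:proj}, the estimator becomes
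\begin{equation}
 \hat M^2=4m_t^2\;\frac{J\big[\,x-\frac{31}{60}-\frac{9}{20}\chel\,\big]}{J\big[\,x\,\big(x-\frac{31}{60}-\frac{9}{20}\chel\big)\big]}\,,\qquad
 J[O]=\int\frac{d\hat s}{\hat s}\int d\chel\;O\;\frac{d\Delta\hat\sigma}{d\chel}\,.
 \label{eq:estimator}
\end{equation}
It uses only the distribution in $m_{t\bar t}$ and $\chel$, on which the CMS search is based~\cite{CMStt}.

For this choice, Eq.~\eqref{eq:kexamples} gives $k_a[w_a]=\pi A_a^2(0)/u^2$, and $w_P-w_S=-x/5$. Therefore
\begin{equation}
 W=\pi\,x\,n\,(1-e)\,,\qquad n=x\,\Big(\frac{16}{9}\rho_S+4\rho_P\Big)\,,\qquad e=\frac{E}{5\pi n}\,,
\end{equation}
with $e=0$ where $n$ vanishes. In Appendix~\ref{app:bounds} we prove that, for any masses and couplings,
\begin{equation}
 -\frac{9}{65}\ \le\ e\ \le\ \bar e(x)\equiv\frac{9x}{5(13-9x)}\ \le\ \frac{9}{20}\,.
 \label{eq:ebound}
\end{equation}
Hence $W\ge0$. \emph{The di-top observable $\hat M^2$ is exactly a positively weighted mean of the squared mass over the spectral functions that make up the four-top peak.} The shift towards threshold caused by the interference is absent.

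To relate $\hat M$ to the parameters, let $\langle\cdot\rangle$ denote the average with respect to $n\,d\tau$. Then
\begin{equation}
 \hat x\equiv\frac{4m_t^2}{\hat M^2}=\frac{\langle x(1-e)\rangle}{\langle1-e\rangle}\,,\qquad
 x_0\equiv\langle x\rangle=\frac{\sum_j\omega_jx_j^2}{\sum_j\omega_jx_j}\,,
 \label{eq:xhat}
\end{equation}
where we used Eq.~\eqref{eq:moments}. If \cp\ is conserved, then $e=0$ and
\begin{equation}
 \hat M^2=\frac{\sum_j\omega_j/m_j^2}{\sum_j\omega_j/m_j^4}
\end{equation}
for any width and mixing. In particular, $\hat M$ lies between the smallest and the largest mass, and it equals the mass of a single scalar.

With \cp\ violation, consider first the narrow-width limit, in which all couplings are scaled to zero. The normalised measure $n\,d\tau$ then concentrates on the points $\tau_j$, and $1-e$ stays between two positive constants. So $\hat M$ again lies between the extreme masses.

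At finite width we need the variance $\varsigma^2=\langle(x-x_0)^2\rangle$. Let $\lambda$ be the largest eigenvalue of $\Pi_2^{1/2}C^TC\,\Pi_2^{1/2}$, and let $x_{\max}$ be the largest $x_j$. Since $K_0\le x_{\max}C^TC$, we have $K_0\Pi_2K_0\le\lambda\,x_{\max}K_0$. The third moment in Eq.~\eqref{eq:moments} then gives
\begin{equation}
 \varsigma^2\le\frac{\sum_j\omega_jx_j\,(x_j-x_0)^2}{\sum_j\omega_jx_j}+\lambda\,x_{\max}\,.
 \label{eq:var}
\end{equation}
The function $\bar e$ is increasing and convex. Therefore $e\le e_0+e_1(x-x_0)_+$, with
\begin{equation}
 e_0=\bar e(x_0)\,,\qquad e_1=\frac{\bar e(1)-e_0}{1-x_0}=\frac{117}{20(13-9x_0)}\,.
\end{equation}
Let $e_c$ be the midpoint of the interval $[-9/65,\,e_0]$ and $h=\frac12(e_0+9/65)$ its half-length. Then $|e-e_c|\le h+e_1(x-x_0)_+$. Equation~\eqref{eq:xhat} can be written as
\begin{equation}
 \hat x-x_0=-\frac{\langle(x-x_0)(e-e_c)\rangle}{1-\langle e\rangle}\,.
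\end{equation}
Using $2\langle(x-x_0)_+\rangle=\langle|x-x_0|\rangle\le\varsigma$, we arrive at
\begin{equation}
 |\hat x-x_0|\ \le\ \delta\equiv\frac{h\,\varsigma+e_1\varsigma^2}{1-e_0-e_1\varsigma/2}\,.
 \label{eq:bias}
\end{equation}
The denominator is positive because $\varsigma\le1/2$. The bound increases with both $x_0$ and $\varsigma$.

\subsection{Phenomenological examples}
\label{sec:bench}

We take the couplings of the benchmark of Ref.~\cite{Source},
\begin{equation}
 c_1=0.7\,,\qquad \tilde c_1=-1\,,\qquad c_2=-0.8\,,\qquad \tilde c_2=-1.1\,,
\end{equation}
as parameters in the scheme of Eq.~\eqref{eq:pi}. With $m_t=172.5\gev$ we have $\gamma/\pi=0.01865$, $\omega_1=4.871$, $\omega_2=5.978$ and $\lambda=0.02763$.

The pole masses of the benchmark are $572.81\gev$ and $593.07\gev$. In this region the first-order shift between the $m_j$ and the pole masses is below $1\%$. We therefore let both $m_j$ vary freely between $570$ and $600\gev$, and bound the first term of Eq.~\eqref{eq:var} by $(x_1-x_2)^2/4$. As a second example we take a splitting of $250\gev$, the largest considered in the scan of Ref.~\cite{Source}. Table~\ref{tab:bench} shows the results.

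\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Masses [GeV] & $x_0$ & $\varsigma$ & $\delta$ & $\hat M$ [GeV]\\
\midrule
$570\le m_1,m_2\le600$ & $0.3306$ to $0.3664$ & $\le0.1022$ & $\le0.0187$ & $555$ to $618$\\
$m_1=750$, $m_2=1000$ & $0.1738$ & $\le0.0890$ & $\le0.0121$ & $800$ to $858$\\
\bottomrule
\end{tabular}
\caption{Guaranteed ranges of the parton-level estimator of Eq.~\eqref{eq:estimator}, obtained by inserting the benchmark couplings into Eqs.~\eqref{eq:var} and~\eqref{eq:bias}.}
\label{tab:bench}
\end{table}

In the first case, $\hat M$ lies at most $18\gev$ outside the interval that contains the masses. The peak--dip fit of Ref.~\cite{Source} gives about $480\gev$ for the benchmark. In the second case, $\hat M$ lies between the two masses. Unlike a fit with model templates, Eq.~\eqref{eq:estimator} requires no assumption on the number of scalars, their \cp\ properties or their mixing.

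\subsection{Finite resolution and mass range}

Ref.~\cite{Source} models the resolution by a Gaussian smearing of fixed relative width. In this model the reconstructed mass is $m_{\rm rec}=\xi\,m_{t\bar t}$, with $\xi$ independent of the event and of mean one. All moments $\overline{\xi^k}$ are positive, and $m_{\rm rec}^k/\overline{\xi^k}$ has expectation value $m_{t\bar t}^k$. Every polynomial moment of the true spectrum is thus measured without bias, whether or not the dip is resolved. We include in $\lum$ any efficiency that depends only on $m_{t\bar t}$.

This has two consequences. First, the true hadronic spectrum has compact support and is fixed by its moments. The uniqueness result of Section~\ref{sec:unique} therefore holds for the smeared spectrum as well.

Second, consider the weights $w_b=\tau\lum(\tau)\,Q_b(\sqrt\tau)$, where $Q_b$ is a polynomial subject to the single linear condition~\eqref{eq:ortho}. Both integrals in Eq.~\eqref{eq:general} are then sums over background-subtracted reconstructed events. Their ratio is exactly independent of the resolution and involves only accessible energies. For a single narrow scalar of any \cp\ phase it equals the squared mass, provided the denominator is non-zero.

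For these weights the positivity of $W$ is not automatic. It has to be checked for the given luminosity. The ranges in Table~\ref{tab:bench} refer to Eq.~\eqref{eq:estimator} integrated over all $\hat s$. Up to logarithms, the integrands of its numerator and denominator fall as $\tau^{-3}$ and $\tau^{-4}$.

\section{Conclusions}
\label{sec:concl}

We have derived the relation between di-top and four-top production for an arbitrary system of top-philic scalars. Unitarity combines the di-top signal with all its interference terms into the discontinuity of one analytic function. That function is linear in the two spectral functions that appear in the four-top peak.

This leads to three results beyond the numerical study of Ref.~\cite{Source}. The spin-summed di-top spectrum uniquely determines the complex poles and the resonant four-top spectrum. A ratio of two di-top moments gives a weighted mean of the scalar masses, exactly if \cp\ is conserved and within the bound of Eq.~\eqref{eq:bias} otherwise. For a convex luminosity weight, the inclusive di-top excess is positive and bounded from below by the resonant four-top rate.

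These statements hold at leading order in QCD, for scalars that couple only to top quarks. Additional decay modes or direct gluon couplings modify Eq.~\eqref{eq:master}. We have not included higher-order QCD corrections, bound-state effects at threshold~\cite{DjouadiEllis} or non-resonant scalar exchange~\cite{Maltoni}. Nor have we estimated the statistical and systematic uncertainties of $\hat M$, which require a simulation with realistic acceptance and background errors.

The four-top channel remains valuable, since its uncertainties are largely independent. It also gains a new role as a test. If an excess is seen in both channels, a failure of the relations derived here, beyond the corrections just listed, would indicate couplings other than those to the top quark.

\appendix

\section{Spectral representation --- derivation}
\label{app:spectral}

With the regulator, the twice-subtracted self-energy is $\Pi=\tilde\Pi-\tau\zeta$, where
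\begin{equation}
 \tilde\Pi_a(\tau)=\frac1\pi\int du\,\im\Pi_a(u)\Big(\frac1{u-\tau}-\frac1u\Big)\,,\qquad
 \zeta_a=\frac1\pi\int du\,\frac{\im\Pi_a(u)}{u^2}\le\frac\gamma\pi(1+\ln\Lambda)\,.
\end{equation}
Hence $\mathcal P=\mathrm{diag}(\tau_j)-\tau Z-C\tilde\Pi C^T$, and $Z=1-C\zeta C^T$ is positive definite by Eq.~\eqref{eq:cutoff}.

For $\im\tau>0$ we have $\im\tilde\Pi_a>0$. The imaginary part of $\mathcal P$ is then negative definite, so $\mathcal P$ is invertible. Moreover,
\begin{equation}
 \im G=C^T(\mathcal P^{-1})^\dagger\,(-\im\mathcal P)\,\mathcal P^{-1}C\ \ge\ G^\dagger\,\im\tilde\Pi\,G\,.
\end{equation}
Taking the expectation value in a unit vector gives $\|G\|\le1/\min_a\im\tilde\Pi_a$. Thus $G$ is bounded near every point $\tau>1$ of the cut.

For real $\tau\le1$, the matrix $\mathcal P$ decreases with $\tau$. So $\mathcal P(\tau)\ge\mathcal P(1)>0$, and $G$ is also bounded near threshold. At large $|\tau|$, $\tilde\Pi$ grows only logarithmically, and $G\simeq-C^TZ^{-1}C/\tau$.

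Cauchy's formula now gives Eq.~\eqref{eq:KL} with a bounded, non-negative density. Its total weight, $(C^TZ^{-1}C)_{aa}$, is finite.

\section{Bounds on the \texorpdfstring{\cp}{CP}-violating term}
\label{app:bounds}

Let $v=L^2$. Equation~\eqref{eq:A} gives $|A_S|^2-\beta^2|A_P|^2=4x^2\Delta$, with
\begin{equation}
 \Delta=1+\frac{\beta^2}{2}\,(\pi^2-v)-\frac{\beta^2x}{16}\,(\pi^2+v)^2\,.
\end{equation}
We first show that $-\beta^2\tau\le\Delta\le1$. Since $\tau=\cosh^2(L/2)$, we have
\begin{equation}
 1+\frac v4+\frac{v^2}{48}\ \le\ \tau\ \le\ \exp(v/4)\,.
 \label{eq:cosh}
\end{equation}

The upper bound is immediate for $v\ge\pi^2$. For $y=v/\pi^2<1$ it is equivalent to $(\pi^2/8)\,x\,(1+y)^2\ge1-y$. This follows from $\pi^2>8$ and
\begin{equation}
 \ln\frac{(1+y)^2}{1-y}=\ln(1+y)+\ln\frac{1+y}{1-y}\ \ge\ (\ln2+2)\,y\ \ge\ \frac{\pi^2}{4}\,y\ \ge\ \ln\tau\,.
\end{equation}

For the lower bound, a term-by-term comparison with Eq.~\eqref{eq:cosh} shows that $(1+v/\pi^2)^2\le\tau$. Using also $-1\le-\beta^2$, we find
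\begin{equation}
 -\Delta\le\beta^2\Big(\frac v2+\frac{\pi^4}{16}-\frac{\pi^2}{2}-1\Big)\le\beta^2\Big(\frac v2+\frac14\Big)\le\beta^2\tau\,.
\end{equation}
The last step uses $1+v/4+v^2/48=v/2+1/4+(v-6)^2/48$.

Now set $\eta=\im\Pi_P|G_{SP}|^2/\pi\ge0$, so that $E=4\pi x^2\Delta\,\eta$. Equation~\eqref{eq:unitarity} and $\im\Pi_S=\beta^2\im\Pi_P$ imply $\rho_S\ge\eta$ and $\rho_P\ge\beta^2\eta$. Hence $n\ge\frac49\,x\,\eta\,(4+9\beta^2)$, and
\begin{equation}
 e=\theta\,\frac95\,\frac{x\Delta}{4+9\beta^2}\qquad\text{for some }0\le\theta\le1\,.
\end{equation}
Inserting $-\beta^2\le x\Delta\le x$, together with $4+9\beta^2=13-9x$ and $\beta^2/(4+9\beta^2)\le1/13$, gives Eq.~\eqref{eq:ebound}.

\end{document}
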